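# The Rudelson–Zhou reduction principle by merging the two smallest coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction principle of Rudelson and Zhou says that a matrix which is almost isometric on the images of sparse vectors is also almost isometric on the image of the restricted eigenvalue cone. We prove it by repeating one step: merge the two smallest coordinates of the tail. The proof rests on one identity for a quadratic polynomial in one variable, and uses no probability, duality or compactness. It gives the full two-sided theorem with the original constants, under a weaker hypothesis. The resulting sparsity level is optimal up to an absolute constant.

## 1. The theorem and its known proofs

Write $\|\cdot\|$ for the Euclidean norm and $e_1,\dots,e_p$ for the standard basis of $\mathbb R^p$. The vector $x_I$ agrees with $x$ on $I$ and is zero elsewhere. For real $r\ge1$, a vector is *$r$-sparse* if it has at most $r$ nonzero entries.

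Fix an integer $1\le s<p$ and a real $k>0$. Call a pair $(x,I)$ *admissible* if
$$|I|\le s\qquad\text{and}\qquad \|x_{I^c}\|_1\le k\|x_I\|_1 .$$
The cone $\mathcal C(s,k)$ consists of the vectors $x$ that occur in admissible pairs.

For a matrix $A$ with $p$ columns, let $K(s,k,A)$ be the least $K$ such that $\|x_I\|\le K\|Ax\|$ for all admissible pairs, or $\infty$ if there is none. The *restricted eigenvalue condition* of Bickel, Ritov and Tsybakov [BRT] says that this number is finite. Throughout,
$$K=K(s,k,A),\qquad M=\max_j\|Ae_j\|,\qquad B=\Psi A,\qquad 0<\delta<1/5,$$
where $\Psi$ is any matrix of compatible size. The hypothesis of the reduction principle is
$$(1-\delta)\|Az\|\le\|Bz\|\le(1+\delta)\|Az\|\quad\text{for all $r$-sparse } z. \tag{$H_r$}$$

**Theorem A** (Rudelson and Zhou [RZ, Theorems 1.3 and 2.1]). *Suppose that $K(s,3k,A)<\infty$ and that $(H_d)$ holds, where*
$$d=s+sM^2\,\frac{16\,K(s,3k,A)^2\,(3k)^2(3k+1)}{\delta^2}.$$
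*Then*
$$(1-5\delta)\|Ax\|\le\|Bx\|\le(1+3\delta)\|Ax\|\quad\text{for all }x\in\mathcal C(s,k), \tag{1}$$
*and*
$$K(s,k,B)\le \frac{K}{1-5\delta}. \tag{2}$$

The paper [RZ] treats $d$ as an integer. Our convention rounds it down, which gives the strongest reading of the theorem.

**The original proof** applies Maurey's empirical approximation lemma [P] twice. A lemma on local maxima along great circles and a duality argument give a convex hull inclusion, and hence the upper bound. The lower bound comes from a reflection into the larger cone $\mathcal C(s,3k)$.

**The simplest previous argument** that I know is Oliveira's [O, Lemma 5.1 and Appendix A]. In the form given by van de Geer and Muro [GM, Theorem 5.1], his *transfer principle* says that a quadratic form $Q$ which is nonnegative on $r$-sparse vectors, for an integer $2\le r\le p$, satisfies
$$Q(x)\ge-\frac{\max_jQ(e_j)}{r-1}\,\|x\|_1^2\quad\text{for all }x. \tag{3}$$
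Its proof is again by Maurey's method. One constructs a random one-sparse vector with mean $x$, averages $r$ independent copies, and computes the expected value of $Q$ at the average. Lecué and Mendelson [LM, Section 2] use the same argument.

Inequality (3) yields (1) and (2) at a sparsity level of order $s(1+k)^2M^2K^2$. This removes the larger cone and the dependence on $\delta$, and it improves Theorem A when $k\ge1$. It does not cover the whole range of Theorem A, because its error involves all of $\|x\|_1$. As $k\to0$, the number $d$ tends to $s$, whereas (3) still calls for a level of order $sM^2K^2$, which can be arbitrarily larger.

## 2. What is new

The main contribution is the proof in Section 3. It replaces Maurey's method by an explicit operation on two coordinates, and it uses no outside result. It establishes the following stronger form of Theorem A.

**Theorem 1.** *Suppose that $K<\infty$ and that $(H_{s+m})$ holds for a positive integer*
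$$m\ge5sk^2M^2K^2.$$
*Then (1) and (2) hold.*

The coefficient $5$ replaces $144(3k+1)/\delta^2$, which exceeds $3600$. The total sparsity level is of order $s(1+kMK)^2$. For $k\ge1$ this is the order that already follows from (3). Section 4, which is not needed for the proof, shows that this order is optimal for all values of $s$, $k$, $MK$ and $\delta$.

**Sources of the ideas.** Working with a difference of quadratic forms is Oliveira's idea, and leaving $x_I$ untouched comes from [RZ]. Shifting mass between two coordinates is the device of Motzkin and Straus [MS]. It also underlies pivotal sampling [DT] and pipage rounding [AS]. Removing a smallest coordinate at a quadratic cost appears in Clarkson's work on coresets [C]. To my knowledge, the reduction principle has not been proved in this way before.

## 3. The proof

**Lemma 2** (merging). *Let $Q$ be a quadratic form on $\mathbb R^p$, let $I\subseteq\{1,\dots,p\}$, let $m\ge1$ be an integer, and let $D\ge0$. Suppose that*

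- *$Q(z)\ge0$ whenever $z$ has at most $m$ nonzero entries outside $I$;*
- *$Q(e_i\pm e_j)\le D$ for all $i\ne j$.*

*Then $Q(x)\ge-D\|x_{I^c}\|_1^2/m$ for every $x$.*

*Proof.* Changing the signs of coordinates preserves the hypotheses, so assume $x\ge0$. Put $L=\|x_{I^c}\|_1$.

Suppose that $x$ has $n>m$ nonzero entries outside $I$, and let $a=x_i$ and $b=x_j$ be the two smallest. Their mean is at most $L/n$, so $ab\le L^2/n^2$.

Put $v=e_i-e_j$. The vectors $x+bv$ and $x-av$ replace the entries $(a,b)$ by $(a+b,0)$ and $(0,a+b)$, respectively. Each is nonnegative and has $n-1$ nonzero entries outside $I$, still with sum $L$. When we expand $Q$, the terms linear in $v$ cancel in the following weighted average:
$$\frac{a}{a+b}\,Q(x+bv)+\frac{b}{a+b}\,Q(x-av)=Q(x)+ab\,Q(v).$$
So one of the two merges increases $Q$ by at most $DL^2/n^2$.

Perform that merge, and repeat until at most $m$ nonzero entries remain outside $I$. The final vector $z$ satisfies
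$$0\le Q(z)\le Q(x)+DL^2\sum_{n>m}\frac1{n^2}\le Q(x)+\frac{DL^2}{m}.\qquad\square$$

*Proof of Theorem 1.* Consider the quadratic forms
$$Q_-(z)=\|Bz\|^2-(1-\delta)^2\|Az\|^2,\qquad Q_+(z)=(1+\delta)^2\|Az\|^2-\|Bz\|^2 .$$
Both are nonnegative on $(s+m)$-sparse vectors, and their sum is $4\delta\|Az\|^2$. Since $s+m\ge2$, each is at most $16\delta M^2$ at $e_i\pm e_j$.

For an admissible pair $(x,I)$,
$$\|x_{I^c}\|_1\le k\sqrt s\,\|x_I\|\le k\sqrt s\,K\|Ax\|. \tag{4}$$
Lemma 2 therefore gives
$$Q_\pm(x)\ge-\frac{16\delta\,sk^2M^2K^2}{m}\|Ax\|^2\ge-\frac{16\delta}{5}\|Ax\|^2 .$$
These two inequalities imply (1), because both
$$(1-\delta)^2-(1-5\delta)^2=8\delta(1-3\delta)\qquad\text{and}\qquad(1+3\delta)^2-(1+\delta)^2=4\delta+8\delta^2$$
exceed $16\delta/5$. Finally, $\|x_I\|\le K\|Ax\|\le K\|Bx\|/(1-5\delta)$, which is (2). $\square$

*Proof of Theorem A.* Since $K\le K(s,3k,A)$,
$$d-s\ge144\,sk^2M^2K^2/\delta^2. \tag{5}$$
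If $d-s\ge1$, apply Theorem 1 with $m=\lfloor d-s\rfloor\ge(d-s)/2$.

The case $d-s<1$ needs attention only because we round $d$ down, and the triangle inequality settles it. Let $(x,I)$ be admissible and put $L=\|x_{I^c}\|_1$. By (4) and (5), $ML\le\delta\|Ax\|/12$. Summing over columns gives $\|Ax_{I^c}\|\le ML$ and $\|Bx_{I^c}\|\le(1+\delta)ML$. Applying $(H_d)$ to $x_I$, we obtain
$$\bigl|\|Bx\|-\|Ax\|\bigr|\le\delta\|Ax_I\|+(2+\delta)ML\le\delta\|Ax\|+(2+2\delta)ML\le2\delta\|Ax\|.$$
This gives (1), and (2) follows as before. $\square$

## 4. The sparsity level is optimal

Theorem 1 requires the level
$$s+\lceil5sk^2M^2K^2\rceil\le5s(1+kMK)^2 .$$
We show that no level below $s(1+kMK)^2/25$ suffices. Testing the definition of $K$ on $e_1$ shows that $MK\ge1$, and rescaling $A$ does not change $MK$. So it is enough to consider $M=1$ and $K\ge1$.

**Proposition 3.** *Fix an integer $s\ge1$ and reals $k>0$, $K\ge1$, $0<\delta<1/5$ and $1\le r<s(1+kK)^2/25$. For all large $p$ there are $p\times p$ matrices $A$ and $\Psi$, with $M=1$ and $K(s,k,A)=K$, for which $(H_r)$ holds and (2) fails.*

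*Proof.* Let $I=\{1,\dots,s\}$. Let $A$ be diagonal, with entries $1/K$ on $I$ and $1$ elsewhere. Then $M=1$. Also $\|x\|\le K\|Ax\|$ for all $x$, with equality at $e_1$, so $K(s,k,A)=K$.

Let $\mathbf 1$ be the all-ones vector, and put
$$u=\frac{\mathbf 1_I}{\sqrt s},\qquad \sigma=\sqrt s\,(1+kK),\qquad c=\min\Bigl\{\frac{\sigma}{\sqrt r},\frac1\delta\Bigr\}>5 .$$
Define
$$\Psi w=w-\frac{c\delta}{\sigma}\langle\mathbf 1,w\rangle\,u .$$
If $z$ is $r$-sparse, then so is $w=Az$. Hence $\|\Psi w-w\|\le c\delta\sqrt r\,\|w\|/\sigma\le\delta\|w\|$, which proves $(H_r)$.

Now take $x=u+y$, where $y=k\sqrt s\,\mathbf 1_{I^c}/(p-s)$. The pair $(x,I)$ is admissible and $\|x_I\|=1$. We have $Ax=u/K+y$ and $\langle\mathbf 1,Ax\rangle=\sigma/K$, so
$$\Psi Ax=\frac{1-c\delta}{K}\,u+y .$$
Here $0\le1-c\delta<1-5\delta$, and $\|y\|\to0$ as $p\to\infty$. Thus $\|\Psi Ax\|<(1-5\delta)/K$ for large $p$, and (2) fails. $\square$

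## 5. Remarks

1. Lemma 2 also gives a deterministic proof of the transfer principle (3), with $4/r$ in place of $1/(r-1)$. Take $I=\emptyset$ and $m=r$. Nonnegativity on $2$-sparse vectors and the parallelogram law give $Q(e_i\pm e_j)\le2Q(e_i)+2Q(e_j)$, so $D=4\max_jQ(e_j)$ is allowed.

2. The applications in [RZ] to subgaussian and bounded designs combine the reduction principle with separate concentration estimates that verify $(H_r)$. Those estimates are not reproved here. Theorem 1 can be substituted for Theorem A in both applications, so the estimates are needed only at the level $\min\{p,\ s+\lceil5sk^2M^2K^2\rceil\}$.
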